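\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\RD}{\mathbb{R}_D}
\newcommand{\RE}{\mathbb{R}_E}
\newcommand{\IE}{\mathbb{I}_E}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Ser}{\operatorname{\mathsf{S}}}

\begin{document}

\title{An equational characterisation of \\ the Euclidean interval and of superconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give five equations for the iterated midpoint operation whose free algebra on two generators, in every elementary topos with natural numbers object, is the Euclidean interval of Escard\'o and Simpson. This removes both non-equational hypotheses, cancellation and canonicity, from their universal property. In every such topos, the same equations axiomatise superconvexity. Four of the five are the supermidpoint axioms. These four characterise the interval exactly when the topos validates the limited principle of omniscience. They imply the flattening law, but they do not axiomatise superconvexity even for sets, which refutes a conjecture of Escard\'o and Simpson. We also construct a convex set carrying continuum many superconvex structures.
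\end{abstract}

\section{Introduction}\label{SecIntro}

We characterise the closed interval of real numbers, in any elementary topos with natural numbers object, as a free algebra for one operation of countable arity subject to five equations. The operation is the \emph{iterated midpoint}, which on a bounded convex subset of Euclidean space is given by
\[
\bigoplus_i x_i \;=\; \sum_{i\ge 0} 2^{-(i+1)}x_i .
\]

Our starting point is the work of Escard\'o and Simpson~\cite{ES01,ES}. They call an object $A$ with an operation $M\colon A^{\N}\to A$ a \emph{supermidpoint object} if the following laws hold, where $m(x,y)$ abbreviates $M(x,y,y,\dots)$.
\begin{align*}
&\textbf{(Idempotency)} & m(x,x)&=x,\\
&\textbf{(Commutativity)} & m(x,y)&=m(y,x),\\
&\textbf{(Transposition)} & M_iM_j\,x_{ij}&=M_jM_i\,x_{ij},\\
&\textbf{(Unfolding)} & M_i\,x_i&=m(x_0,M_i\,x_{i+1}).
\end{align*}
Their principal results involve two further axioms, which are implications.
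\begin{align*}
&\textbf{(Canonicity)} && \text{if $y_i=m(x_i,y_{i+1})$ for every $i$, then $y_0=M_i\,x_i$,}\\
&\textbf{(Cancellation)} && \text{if $m(x,z)=m(y,z)$, then $x=y$.}
\end{align*}
In a topos, they prove that the free algebra on two generators for all six axioms is the \emph{Euclidean interval} $\IE$, the unit interval of the least Cauchy complete subobject of the Dedekind reals that contains the rationals~\cite[\S6]{ES}. For sets, they prove that the first five axioms already allow $M$ to be extended to all countable convex combinations, that is, to a \emph{superconvex} structure~\cite[\S4]{ES}.

We show that one further equation can take the place of both implications. To motivate it, fix a point $z$, and suppose that we wish to give each $x_i$ the weight $4^{-(i+1)}$, leaving the remaining weight on $z$. We can spread the $x_i$ out along a sequence, or we can place them on the diagonal of a square array. The new equation says that the results agree.
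\[
\textbf{(Diagonal)}\qquad
M(z,x_0,z,x_1,z,x_2,\dots)\;=\;M_i\,M(\underbrace{z,\dots,z}_{i},x_i,z,z,\dots).
\]
A \emph{$\sigma$-midpoint object} is a supermidpoint object satisfying the diagonal law. Recall that the \emph{limited principle of omniscience} (LPO) says that every binary sequence either takes the value $1$ or is constantly $0$.

\begin{theorem}\label{ThmMain}
Let $\CE$ be an elementary topos with natural numbers object.
\begin{enumerate}
\item $\IE$ is the free $\sigma$-midpoint object on its two endpoints.
\item The categories of $\sigma$-midpoint objects and of superconvex objects in $\CE$ are isomorphic.
\item $\IE$ is the free supermidpoint object on its two endpoints if and only if $\CE$ validates LPO.
\end{enumerate}
\end{theorem}

The three parts are proved as Theorems~\ref{ThmFree}, \ref{ThmSuper} and~\ref{ThmLPO}. The first extends to simplices of finite and of countable dimension. It implies that $\IE$ is the free iterative midpoint object on two generators, with no cancellation assumed (Corollary~\ref{CorIter}). The corresponding fact was known for sets~\cite{ES} and for locales~\cite{Vickers}. No form of countable choice is used, and its absence is the main difficulty in the proof.

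We also settle the questions about supermidpoint and superconvex structures raised in \cite[\S\S3, 4.5 and~7]{ES}. The \emph{flattening} law, proved there from canonicity, holds in every supermidpoint object (Proposition~\ref{PropFlat}). Supermidpoint sets need not be superconvex, so the conjecture that the supermidpoint axioms together with flattening axiomatise superconvex sets is false (Theorem~\ref{ThmCounter}). Part~2 above supplies a correct finite axiomatisation. Finally, a midpoint set can have more than one superconvex structure (Theorem~\ref{ThmMany}). Related work, and the origin of the methods we use, are discussed in Section~\ref{SecDisc}.

\paragraph{Organisation.}
(\ref{SecNotions})~Midpoint objects and simplices.
(\ref{SecCons})~Consequences of the equations.
(\ref{SecFree})~Free algebras in an elementary topos.
(\ref{SecCounter})~Limitations of the supermidpoint axioms.
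(\ref{SecDisc})~Discussion and open problems.

\section{Midpoint objects and simplices}\label{SecNotions}

\subsection{Preliminaries}

Fix an elementary topos $\CE$ with natural numbers object $\N$. Unless we specify the category of sets or of spaces, we argue in the internal logic of $\CE$, using set-theoretic language. Thus unique choice and finitely many choices are available, but excluded middle and countable choice are not.

We write $\RD$ for the Dedekind reals, $\Dy$ for the dyadic rationals, and $G^+$ for the non-negative part of a set $G$ of reals. We use the following standard facts. If $x<y$, then every $t$ satisfies $x<t$ or $t<y$. A series of non-negative reals with positive sum has a positive term. Identities and non-strict inequalities between expressions in $+,-,\max,\min$ pass from $\Q$ to $\RD$.

A set of reals is \emph{Cauchy complete} if it contains the limit of each of its sequences that has a Cauchy modulus. The \emph{Euclidean reals} $\RE$ form the least Cauchy complete subset of $\RD$ containing $\Q$, and $\IE=\RE\cap[0,1]$.

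\begin{lemma}\label{LemReals}
\leavevmode
\begin{enumerate}
\item $\RE$ is a subring of $\RD$ closed under $\max$. If $t\in\IE$ and $t<1$, then $(1-t)^{-1}\in\RE$.
\item If LPO holds, then every $x\in\RE^+$ satisfies $x=0$ or $x>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a Lipschitz function $f\colon\RD\to\RD$ maps $\Q$ into $\RE$, then $f^{-1}(\RE)$ is Cauchy complete and contains $\Q$, so $f$ maps $\RE$ into itself. Apply this to each argument in turn of $x-y$, $xy$ and $\max(x,y)$. For the inverse, use $\sum_n t^n$.

For statement~2, let $T$ consist of the reals $x$ such that every rational $q$ satisfies $x<q$, $x=q$ or $x>q$. As $\Q\subseteq T$, it suffices to show that $T$ is Cauchy complete. Suppose that $x_k\in T$ and $|x-x_k|\le2^{-k}$ for all $k$, and let $q\in\Q$. The condition $|x_k-q|>2^{-k}$ is decidable. By LPO, either it holds for some $k$, and then $x<q$ or $x>q$, or it holds for none, and then $x=q$.
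\end{proof}

We rely on the following two published results. The first is stated in its source for $[-1,1]$, which makes no difference by Lemma~\ref{LemReals}.

\begin{prop}[{\cite[\S6]{ES}}]\label{PropES}
$\IE$ is the least subset of the Dedekind interval $[0,1]$ that contains $0$ and $1$ and is closed under $\bigoplus$.
\end{prop}

\begin{theorem}[{Pataraia~\cite{Pataraia}; for a proof see \cite[\S6]{ES}}]\label{ThmPat}
Let $X$ be an inhabited poset with suprema of inhabited directed subsets. Every monotone $\Phi\colon X\to X$ satisfying $x\le\Phi(x)$ for all $x$ has a fixed point.
\end{theorem}

\subsection{Midpoint objects}

A \emph{midpoint object} has an idempotent, commutative binary operation $m$ satisfying
\[
m(m(x,y),m(x',y'))=m(m(x,x'),m(y,y')).
\]
In a supermidpoint object, transposition gives $M_i\,m(x_i,y_i)=m(M_i\,x_i,M_i\,y_i)$, so the derived operation $m$ is a midpoint operation. Unqualified, \emph{homomorphism} and \emph{subalgebra} refer to $M$.

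Once a point $z$ has been fixed, we write $Hx=m(z,x)$. The map $H$ is an endomorphism, and by repeated unfolding the diagonal law is equivalent to
\begin{equation}\label{EqnDiag}
M(z,x_0,z,x_1,\dots)=M_i\,H^{i+1}x_i .
\end{equation}

A midpoint object is \emph{iterative} if it has an operation $M$ satisfying unfolding and canonicity. By \cite[\S\S2.3--2.4]{ES}, this $M$ is then the only operation satisfying unfolding, it obeys the supermidpoint axioms, and it is preserved by every midpoint homomorphism between iterative objects. The interval $\IE$ is iterative, with $M=\bigoplus$.

\begin{prop}\label{PropIter}
Every iterative midpoint object is a $\sigma$-midpoint object.
\end{prop}
\begin{proof}
Put $p_n=M(z,x_n,z,x_{n+1},\dots)$. Unfolding twice gives $p_n=Hm(x_n,p_{n+1})$. Hence $y_n=H^np_n$ satisfies $y_n=m(H^{n+1}x_n,y_{n+1})$, and canonicity gives~\eqref{EqnDiag}.
\end{proof}

\subsection{Simplices}

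The length of the overlap of two intervals is
\[
\ell(s,s';t,t')=\max\bigl(0,\ \min(s',t')-\max(s,t)\bigr).
\]
This function is $1$-Lipschitz in each argument. Let $(u_i)$ and $(v_j)$ be sequences of non-negative reals whose series converge to the same sum, and put $s_i=\sum_{k<i}u_k$ and $t_j=\sum_{k<j}v_k$. Their \emph{refinement} is the array $w_{ij}=\ell(s_i,s_{i+1};t_j,t_{j+1})$. It satisfies
\begin{equation}\label{EqnRefine}
0\le w_{ij}\le\min(u_i,v_j),\qquad \sum_jw_{ij}=u_i,\qquad \sum_iw_{ij}=v_j .
\end{equation}
Indeed, $w_{ij}=c(t_{j+1})-c(t_j)$ for $c(t)=\min(s_{i+1},\max(s_i,t))$, so each \emph{row} $(w_{ij})_j$ telescopes. The same holds for each \emph{column} $(w_{ij})_i$ by symmetry.

From now on, $K$ denotes either $\N$ or $\{0,\dots,n\}$. Define the \emph{simplex}
\[
\Delta_K=\Bigl\{\lambda\in\IE^K \Bigm| \sum_k\lambda_k=1\Bigr\},
\]
where no modulus of convergence is required. It is a subalgebra of $\IE^K$, hence iterative, and hence a $\sigma$-midpoint object. Its \emph{vertices} are the unit vectors $\delta_k$. We identify $\Delta_{\{0,1\}}$ with $\IE$.

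For $\lambda\in\Delta_K$, let $\rho^\lambda_l(k)$ be the refinement of $(2^{-(l+1)})_l$ and $(\lambda_k)_k$, the latter padded with zeros if $K$ is finite. Then
\begin{equation}\label{EqnCanon}
\sum_k\rho^\lambda_l(k)=2^{-(l+1)},\qquad \sum_l\rho^\lambda_l=\lambda .
\end{equation}
Each $\rho^\lambda_l$ vanishes outside a finite set, because some partial sum of $\lambda$ exceeds $1-2^{-(l+1)}$.

\begin{lemma}\label{LemGen}
The only subalgebra of $\Delta_K$ containing all the vertices is $\Delta_K$.
\end{lemma}
\begin{proof}
Let $X$ be such a subalgebra. For $\mu,\nu\in X$, the set of $t\in\IE$ with $(1-t)\mu+t\nu\in X$ contains $0$ and $1$ and is closed under $\bigoplus$. By Proposition~\ref{PropES}, it is $\IE$.

We show by induction on the size of a finite $F\subseteq K$ that $X$ contains every $\lambda\in\Delta_K$ vanishing outside $F$. This is clear if $F$ has at most one element. Otherwise $\lambda_k<1$ for some $k\in F$. By Lemma~\ref{LemReals}, we can write $\lambda=(1-\lambda_k)\mu+\lambda_k\delta_k$ with $\mu\in\Delta_K$ vanishing outside $F\setminus\{k\}$, and so $\lambda\in X$. Finally, an arbitrary $\lambda$ equals $\bigoplus_l2^{l+1}\rho^\lambda_l$.
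\end{proof}

\section{Consequences of the equations}\label{SecCons}

\subsection{Absorption and flattening}

A restricted form of cancellation holds in every midpoint object. Let $\preceq$ be the least preorder such that $p\preceq m(y,p)$ for all $p$ and $y$. In a supermidpoint object, unfolding shows that $x_k\preceq M_i\,x_i$ for every $k$.

\begin{lemma}[Absorption]\label{LemAbs}
In a midpoint object, if $m(p,z)=m(q,z)$, $z\preceq p$ and $z\preceq q$, then $p=q$.
\end{lemma}
\begin{proof}
Suppose that $m(p,r)=m(q,r)$. For every $y$,
\begin{align*}
m(p,m(y,r))&=m(m(p,y),m(p,r))\\
&=m(m(p,y),m(q,r))=m(m(p,q),m(y,r)).
\end{align*}
The last expression is symmetric in $p$ and $q$, so $m(p,m(y,r))=m(q,m(y,r))$. Thus the set of $r$ with $m(p,r)=m(q,r)$ is upward closed for $\preceq$. It contains $z$, hence $p$ and $q$. Therefore $p=m(p,p)=m(p,q)=m(q,q)=q$.
\end{proof}

As in \cite[\S3]{ES}, put $m_0(y)=y$ and $m_{n+1}(y_0,\dots,y_{n+1})=m(y_0,m_n(y_1,\dots,y_{n+1}))$. By unfolding, $m_n(y_0,\dots,y_n)=M(y_0,\dots,y_{n-1},y_n,y_n,\dots)$.

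\begin{prop}[Flattening]\label{PropFlat}
Every supermidpoint object satisfies
\[
M_iM_j\,x_{ij}=M_l\,m\bigl(m_{l+1}(x_{0,l+1},\dots,x_{l,l+1},x_{ll}),\
m_{l+1}(x_{l+1,0},\dots,x_{l+1,l},x_{ll})\bigr).
\]
\end{prop}
\begin{proof}
Call the two sides $P$ and $Q$, and put $s_{ij}=m(x_{ij},x_{ji})$. By transposition, $P=M_iM_j\,s_{ij}$ and $Q=M_iM_j\,q_{ij}$, where $q_{ij}$ is $s_{i+1,j}$ if $j\le i$ and $x_{ii}$ if $j>i$. Take $z=x_{00}$, so that $z\preceq P$ and $z\preceq Q$.

Write $\{a_{ij}\mid\varphi\}$ for the result of applying $M_iM_j$ to the array that is $a_{ij}$ where $\varphi$ holds and $z$ elsewhere. Define
\begin{gather*}
L=\{s_{ij}\mid j<i\}=\{s_{ij}\mid j>i\},\qquad L'=\{s_{i+1,j}\mid j\le i\},\\
D=\{x_{ii}\mid j=i\}=\{x_{ii}\mid j>i\}.
\end{gather*}
The two forms of $L$ agree by transposition. The two forms of $D$ agree because row $i$ evaluates to $H^{i+1}x_{ii}$ in both. Unfolding gives $L=HL'$. Taking midpoints of arrays entry by entry, we find
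\[
H^2P=m(m(L,L),m(D,z))=m(L,HD),\qquad HQ=m(L',D).
\]
Hence $H^2P=H^2Q$, and two applications of Lemma~\ref{LemAbs} give $P=Q$.
\end{proof}

This argument uses only equations, primitive recursion, comparisons of indices, and a fixed number of the steps in Lemma~\ref{LemAbs}. It therefore also applies in any category with finite products and an exponentiable parametrised natural numbers object.

\subsection{Series}\label{SubSecSeries}

Fix a supermidpoint object $A$ and a point $z\in A$. We construct a monoid in which $z$ is the origin and $M$ becomes a summation operation.

The set $B=\{p\in A\mid z\preceq p\}$ is a subalgebra containing the image of $H$. By Lemma~\ref{LemAbs}, $H$ is injective on $B$. Let $V$ be the set of formal expressions $2^np$, with $n\in\N$ and $p\in B$, where $2^np$ and $2^kq$ are identified if $H^kp=H^nq$. We regard $B$ as a subset of $V$ via $p\mapsto2^0p$. Any two elements can be written with the same exponent, and we define
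\[
2^np+2^nq=2^{n+1}m(p,q).
\]
This is well defined because $H$ preserves $m$. It is commutative, with neutral element $z$. It is associative because $(p+q)+r=2^2m(m(p,q),m(z,r))$ is symmetric in $p,q,r$. Doubling is the bijection $2^np\mapsto2^{n+1}p$. Thus $V$ is a module over the semiring $\Dy^+$, and on $B$ we have $Hp=p/2$ and $m(p,q)=(p+q)/2$.

For each integer $n$, let $B_n=2^nB$. These sets increase with $n$, their union is $V$, and $B_n+B_n\subseteq B_{n+1}$. For a sequence in $B_n$, define $M_i\,y_i=2^nM_i(2^{-n}y_i)$. This does not depend on $n$, since $H$ preserves $M$, and it makes each $B_n$ an algebra isomorphic to $B$.

A sequence $(u_i)$ in $V$ is \emph{geometric} if there is $n$ with $u_i\in B_{n-i}$ for all $i$. In that case we define
\[
\Ser_iu_i=M_i\,(2^{i+1}u_i)\in B_{n+1}.
\]

\begin{lemma}\label{LemSeries}
\leavevmode
\begin{enumerate}
\item $\Ser$ is $\Dy^+$-linear, and $\Ser_i2^{-(i+1)}y=y$ for all $y\in V$.
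\item $\Ser_iu_i=u_0+\Ser_iu_{i+1}$. In particular, on eventually zero sequences $\Ser$ is the finite sum.
\item If $u_{ij}\in B_{n-i-j}$ for all $i,j$, then
\[
\Ser_i\Ser_ju_{ij}=\Ser_j\Ser_iu_{ij}=\Ser_l\sum_{\max(i,j)=l}u_{ij}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~1 holds because $M$ is idempotent and commutes with $m$ and with doubling. Statement~2 is unfolding. The first equality in~3 is transposition for the array $2^{i+j+2}u_{ij}$ in $B_{n+2}$. For the second, write $u$ as the sum of its restrictions to $j\le i$ and to $j>i$, each extended by zero. Reversing the order of summation in the second part gives
\[
\Ser_i\Ser_ju_{ij}=\Ser_i\sum_{j\le i}u_{ij}+\Ser_j\sum_{i<j}u_{ij}.
\]
Now add the two series term by term.
\end{proof}

The role of the diagonal law is to permit the interchange of sums under a weaker bound.

\begin{lemma}[Interchange]\label{LemInter}
Suppose that $A$ is a $\sigma$-midpoint object. Let $u_{ij}\in B_{n-\max(i,j)}$ for all $i,j$, and suppose that $(\Ser_ju_{ij})_i$ and $(\Ser_iu_{ij})_j$ are geometric. Then $\Ser_i\Ser_ju_{ij}=\Ser_j\Ser_iu_{ij}$.
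\end{lemma}
\begin{proof}
If $y_i\in B_{k-2i}$ for all $i$, then~\eqref{EqnDiag}, applied in $B_{k+2}$ to $x_i=4^{i+1}y_i$, says that
\[
\Ser(0,y_0,0,y_1,\dots)=\Ser_iy_i .
\]
By Lemma~\ref{LemSeries}(2), the initial zero can be omitted. Splitting a geometric sequence $(v_i)$ into its even and odd parts, we deduce
\begin{equation}\label{EqnPair}
\Ser_iv_i=\Ser_i(v_{2i}+v_{2i+1}).
\end{equation}
Put $c_{ij}=u_{2i,2j}+u_{2i,2j+1}+u_{2i+1,2j}+u_{2i+1,2j+1}$. Applying~\eqref{EqnPair} to the outer and then the inner sums gives
\[
\Ser_i\Ser_ju_{ij}=\Ser_i\Ser_jc_{ij},\qquad \Ser_j\Ser_iu_{ij}=\Ser_j\Ser_ic_{ij}.
\]
As $c_{ij}\in B_{n+2-2\max(i,j)}\subseteq B_{n+2-i-j}$, the right-hand sides agree by Lemma~\ref{LemSeries}(3).
\end{proof}

\section{Free algebras in an elementary topos}\label{SecFree}

\begin{theorem}\label{ThmFree}
Let $A$ be a supermidpoint object. Suppose that $A$ satisfies the diagonal law, or that $K$ is finite and LPO holds. Then, for every $x\colon K\to A$, there is a unique homomorphism $f_x\colon\Delta_K\to A$ with $f_x(\delta_k)=x_k$ for all $k$.
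\end{theorem}

Since this holds internally, it also gives the external universal property, with arbitrary parameters. The main step is to multiply the elements of $B$ by Euclidean scalars. Fix $z\in A$ and $b\in B$, with the notation of \S\ref{SubSecSeries}.

\begin{defn}
A \emph{ruler} for $b$ is a pair $(G,h)$ such that
\begin{enumerate}
\item $G$ is an additive subgroup of $\RE$ that contains $1$ and is closed under halving and $\max$;
\item $h\colon G^+\to V$ is a monoid homomorphism with $h(1)=b$ and with $h(x)\in B$ whenever $x<1$.
\end{enumerate}
A \emph{$G$-series} is a sequence $u$ in $G^+$ such that, for some $n\in\N$, we have $u_i\le2^{n-i}$ for all $i$.
\end{defn}

For any ruler, $G$ contains $\Dy$ and is closed under $\ell$. The map $h$ is $\Dy^+$-linear, and $x<2^n$ implies $h(x)\in B_n$. A $G$-series $u$ has a sum $\sum u\in\RE$, and the sequence $hu=(h(u_i))_i$ is geometric. We say that $h$ \emph{preserves} $u$ if $\sum u\in G$ and $h(\sum u)=\Ser(hu)$. By~\eqref{EqnRefine}, the rows and columns of the refinement of two $G$-series with the same sum are $G$-series whose sums lie in $G$.

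\begin{prop}\label{PropScalar}
Suppose that $A$ satisfies the diagonal law or that LPO holds. Then there is a unique ruler $(\RE,h)$ for $b$ such that $h$ preserves every $\RE$-series.
\end{prop}

We prove the proposition in \S\ref{SubSecScalar} and the theorem in \S\ref{SubSecFree}. Applications follow in \S\ref{SubSecApp}.

\subsection{Proof of Proposition~\ref{PropScalar}}\label{SubSecScalar}

We assume the hypothesis of the proposition throughout this subsection. The first three lemmas concern arbitrary rulers.

\begin{lemma}\label{LemBound}
Let $(G,h_1),\dots,(G,h_d)$ be rulers for $b_1,\dots,b_d\in B$. If $x_1,\dots,x_d\in G^+$ and $r\in\N$ satisfy $\sum_kx_k\le1-(2d+1)2^{-r}$, then $\sum_kh_k(x_k)+y\in B$ for every $y\in B_{-r}$.
\end{lemma}
\begin{proof}
For each $k$ there is $j_k\in\N$ with $j_k\le2^rx_k<j_k+2$. Thus $x_k=j_k2^{-r}+2y_k$, where $y_k\in G^+$ and $y_k<2^{-r}$. So $h_k(x_k)$ is a sum of $j_k+2$ elements of $B_{-r}$. The whole expression is then a sum of $\sum_kj_k+2d+1\le2^r$ such elements, and therefore lies in $B_0=B$.
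\end{proof}

\begin{lemma}\label{LemPos}
Let $(G,h)$ be a ruler, and let $u,v$ be $G$-series with the same sum $x$. If $x=0$ or $x>0$, then $\Ser(hu)=\Ser(hv)$. In particular, $h$ preserves every $G$-series with dyadic sum.
\end{lemma}
\begin{proof}
If $x=0$, then all the terms are zero. Suppose that $x>0$. Take $n\in\N$ with $u_i,v_i\le2^{n-i}$ for all $i$. Put $d_i=\sum_{k<i}(u_k-v_k)$ and $d_i^\pm=\max(\pm d_i,0)$. Comparing tails gives $|d_i|\le2^{n+1-i}$, and
\[
u_i+d_i^++d_{i+1}^-=v_i+d_i^-+d_{i+1}^+ .
\]
Apply $h$ and then $\Ser_i$. Since $d_0=0$, Lemma~\ref{LemSeries} yields
\[
\Ser(hu)+\Ser_ih(|d_i|)=\Ser(hv)+\Ser_ih(|d_i|).
\]
Adding $\Ser_ih(2^{n+1-i}-|d_i|)$ to both sides gives $\Ser(hu)+y=\Ser(hv)+y$, where $y=2^{n+2}b$.

Regard $V$ as a midpoint object under $(p+q)/2$. Some partial sum of $u$ exceeds $2^{-r}$ for some $r\in\N$, so $\Ser(hu)=p+2^{-r}b=m(2p,2^{1-r}b)$ for some $p\in V$. Hence
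\[
y\preceq y/2\preceq\dots\preceq2^{1-r}b\preceq\Ser(hu).
\]
Likewise $y\preceq\Ser(hv)$, and Lemma~\ref{LemAbs} applies. For the last assertion, take $v=(x,0,0,\dots)$.
\end{proof}

In general we cannot decide whether $x=0$ or $x>0$. The next lemma replaces this case distinction.

\begin{lemma}\label{LemExch}
Let $(G,h)$ be a ruler, and let $u,v$ be $G$-series with the same sum. If $h$ preserves every row and every column of their refinement $w$, then $\Ser(hu)=\Ser(hv)$.
\end{lemma}
\begin{proof}
Under LPO, use Lemmas~\ref{LemReals}(2) and~\ref{LemPos}. Under the diagonal law, note that~\eqref{EqnRefine} provides $n$ with $h(w_{ij})\in B_{n-\max(i,j)}$ for all $i,j$. By hypothesis, $\Ser_jh(w_{ij})=h(u_i)$ and $\Ser_ih(w_{ij})=h(v_j)$. These sequences are geometric, so Lemma~\ref{LemInter} applies.
\end{proof}

\begin{defn}
A ruler $(G,h)$ is \emph{good} if it has the following two properties.
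\begin{description}
\item[(Preservation)] $h$ preserves every $G$-series whose sum lies in $G$.
\item[(Induction)] Suppose that $\Dy^+\subseteq P\subseteq G^+$, and that $\sum v\in P$ for every $G$-series $v$ with terms in $P$ and sum in $G$. Then $P=G^+$.
\end{description}
\end{defn}

We order rulers by extension. When a ruler is enlarged, we cannot choose descriptions in the old ruler for all the terms of a new series at once. The following lemma reduces preservation to a condition on one row of a refinement at a time, and a row involves only two new reals.

\begin{lemma}\label{LemProp}
Let $(G',h')$ be a ruler extending a good ruler $(G,h)$. Suppose that, whenever a $G'$-series $u$ and a $G$-series $v$ have the same sum, $h'$ preserves each row $(w_{ij})_j$ of their refinement. Then $\Ser(h'u)=\Ser(hv)$ for all such $u$ and $v$.
\end{lemma}
\begin{proof}
Let $P$ be the set of $x\in G^+$ such that $h'$ preserves every $G'$-series with sum $x$. If $u,v$ are as in the statement and all $v_j$ belong to $P$, then $h'$ preserves the columns of the refinement as well as the rows. In this case $\Ser(h'u)=\Ser(hv)$ by Lemma~\ref{LemExch}. So it suffices to prove $P=G^+$, for which we use the induction property.

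Lemma~\ref{LemPos} gives $\Dy^+\subseteq P$. Let $v$ be a $G$-series with terms in $P$ and sum $x\in G$. For every $G'$-series $u$ with sum $x$, the preceding paragraph and preservation for $h$ give $\Ser(h'u)=\Ser(hv)=h(x)$. Thus $x\in P$.
\end{proof}

\begin{lemma}\label{LemDcpo}
The poset of good rulers is inhabited and has suprema of inhabited directed subsets.
\end{lemma}
\begin{proof}
The pair $(\Dy,q\mapsto qb)$ is a ruler, because for $j<2^r$ the element $j2^{-r}b$ is a sum of $j$ elements of $B_{-r}$. It has preservation by Lemma~\ref{LemPos}, and induction trivially.

Let $(G',h')$ be the union of a directed family of good rulers. It is a ruler, and we must show that it is good. For induction, intersect $P$ with $G^+$ for each member $(G,h)$ of the family.

Every such member satisfies the hypothesis of Lemma~\ref{LemProp}. Indeed, given $u$, $v$ and $i$, there is a member $(G'',h'')$ extending $(G,h)$ that contains the two partial sums $s_i,s_{i+1}$ of $u$. Row $i$ is then a $G''$-series with sum $u_i\in G''$, so $h''$ preserves it.

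Now let $u$ be a $G'$-series with sum $x\in G'$. Take a member $(G,h)$ with $x\in G$. Lemma~\ref{LemProp}, with $v=(x,0,0,\dots)$, gives $\Ser(h'u)=h'(x)$.
\end{proof}

A \emph{$G$-name} of a real $x$ is a sequence $(g_k)$ in $G$ with $|x-g_k|\le2^{-k}$ for all $k$. Let $\widehat G$ be the set of reals having a $G$-name. Operating on names term by term, and shifting indices, shows that $\widehat G$ is a subgroup of $\RE$ containing $G$ and closed under halving and $\max$.

A name $g$ of $x\ge0$ determines a $G$-series with sum $x$ by an explicit formula:
\begin{equation}\label{EqnName}
a_k=\max(0,\,g_0-1,\,\dots,\,g_k-2^{-k}),\qquad c_0=a_0,\quad c_{k+1}=a_{k+1}-a_k .
\end{equation}
Here $0\le x-a_k\le2^{1-k}$. Consequently, if $x\le2^n$ and $n\ge2$, then $c_k\le2^{n-k}$ for all $k$. Conversely, the partial sums of a $G$-series provide a name of its sum. So $\widehat G^+$ consists exactly of the sums of $G$-series.

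\begin{lemma}\label{LemStep}
If $(G,h)$ is good, then the formula $\widehat h(\sum v)=\Ser(hv)$, for $G$-series $v$, defines a good ruler $(\widehat G,\widehat h)$ extending $(G,h)$.
\end{lemma}
\begin{proof}
The map $\widehat h$ is well defined by Lemma~\ref{LemExch} and preservation for $h$. By Lemma~\ref{LemSeries}, it is additive and extends $h$. If $x=\sum v<1$, take $r$ with $x\le1-3\cdot2^{-r}$, and then $k$ with $\Ser_ih(v_{k+i})\in B_{-r}$. By Lemma~\ref{LemBound},
\[
\widehat h(x)=h(v_0+\dots+v_{k-1})+\Ser_ih(v_{k+i})\in B .
\]
So we have a ruler. It has the induction property: a set $P$ as in that property contains $G^+$ by induction for $G$, and hence contains the sum of every $G$-series.

For preservation, we verify the hypothesis of Lemma~\ref{LemProp}. Let a $\widehat G$-series $u$ and a $G$-series $v$ have the same sum, with partial sums $s_i$ and $t_j$ and refinement $w$. Take $n\ge2$ with $v_j\le2^{n-j}$ for all $j$. Fix $i$, and choose $G$-names $g$ of $s_i$ and $g'$ of $s_{i+1}$. For every $j$, the real $2^jw_{ij}\le2^n$ has the $G$-name
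\[
k\;\mapsto\;2^j\,\ell(g_{j+k+1},\,g'_{j+k+1};\,t_j,\,t_{j+1}).
\]
Apply~\eqref{EqnName} to these names and divide by $2^j$. With no further choices, we obtain an array $c_{jk}\in G^+$ such that $c_{jk}\le2^{n-j-k}$ and $\sum_kc_{jk}=w_{ij}$. The reals $e_l=\sum_{\max(j,k)=l}c_{jk}$ form a $G$-series with sum $u_i$. By Lemma~\ref{LemSeries}(3),
\[
\Ser_j\widehat h(w_{ij})=\Ser_j\Ser_kh(c_{jk})=\Ser_lh(e_l)=\widehat h(u_i).
\]
Thus $\widehat h$ preserves row $i$, as required.

Finally, if a $\widehat G$-series $u$ has sum $x\in\widehat G$, take a $G$-series $v$ with sum $x$. Lemma~\ref{LemProp} gives $\Ser(\widehat hu)=\Ser(hv)=\widehat h(x)$.
\end{proof}

The operation $(G,h)\mapsto(\widehat G,\widehat h)$ on good rulers is monotone. By Lemmas~\ref{LemDcpo} and~\ref{LemStep} and Theorem~\ref{ThmPat}, it has a fixed point $(G,h)$. As $G=\widehat G$, the set $G$ is Cauchy complete, and it contains $\Q$ because every rational has a $\Dy$-name. Hence $G=\RE$, and $h$ preserves all $\RE$-series. If $h'$ is another such map, then the induction property, applied to $\{x\mid h(x)=h'(x)\}$, shows that $h=h'$. This proves Proposition~\ref{PropScalar}. \qed

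\subsection{Proof of Theorem~\ref{ThmFree}}\label{SubSecFree}

Let $x\colon K\to A$ be given. For the moment, fix an arbitrary $z\in A$. For $k\in K$, let $h_k\colon\RE^+\to V$ be the map that Proposition~\ref{PropScalar} provides for $b=Hx_k$. By uniqueness, forming this family requires no choice.

Let $C$ be the monoid of functions $\rho\colon K\to\RE^+$ that vanish outside some finite set. For $\rho\in C$, put
\[
|\rho|=\sum_k\rho(k),\qquad [\rho]=\sum_kh_k(\rho(k)).
\]
The map $\rho\mapsto[\rho]$ is $\Dy^+$-linear. By Lemma~\ref{LemBound} and rescaling, $|\rho|<2^n$ implies $[\rho]\in B_n$.

A \emph{presentation} of $\lambda\in\Delta_K$ is a sequence $(\rho_l)$ in $C$ with pointwise sum $\lambda$ such that, for some $n$, we have $|\rho_l|\le2^{n-l}$ for all $l$. By~\eqref{EqnCanon}, each $\lambda$ has the explicit presentation $\rho^\lambda$.

\begin{lemma}\label{LemPres}
The element $\langle\lambda\rangle=\Ser_l[\rho_l]$ of $V$ does not depend on the presentation $(\rho_l)$ of $\lambda$. Moreover,
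\[
\langle\delta_k\rangle=Hx_k,\qquad
\Bigl\langle\bigoplus_i\lambda^i\Bigr\rangle=\Ser_i2^{-(i+1)}\langle\lambda^i\rangle .
\]
\end{lemma}
\begin{proof}
If $K$ is finite, then $\Ser_l[\rho_l]=\sum_k\Ser_lh_k(\rho_l(k))=\sum_kh_k(\lambda_k)$, which depends only on $\lambda$.

If $K=\N$, then the diagonal law holds by hypothesis. Given presentations $\rho$ and $\rho'$, let $w_{ij}(k)$ be the refinement of $(\rho_i(k))_i$ and $(\rho'_j(k))_j$, for each $k$. By~\eqref{EqnRefine}, $w_{ij}\le\rho_i$ and $w_{ij}\le\rho'_j$. Hence $w_{ij}\in C$, and there is $n$ with $[w_{ij}]\in B_{n-\max(i,j)}$ for all $i,j$. For fixed $i$, all the $w_{ij}$ vanish outside a single finite set, so
\[
\Ser_j[w_{ij}]=\sum_k\Ser_jh_k(w_{ij}(k))=\sum_kh_k(\rho_i(k))=[\rho_i].
\]
Similarly $\Ser_i[w_{ij}]=[\rho'_j]$. Lemma~\ref{LemInter} now gives $\Ser_i[\rho_i]=\Ser_j[\rho'_j]$.

The presentation $(\delta_k,0,0,\dots)$ shows that $\langle\delta_k\rangle=Hx_k$. For the last equation, put $\tau_{ij}=2^{-(i+1)}\rho^{\lambda^i}_j$, so that $|\tau_{ij}|=2^{-i-j-2}$. By Lemma~\ref{LemSeries}(3),
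\[
\Ser_i2^{-(i+1)}\langle\lambda^i\rangle=\Ser_i\Ser_j[\tau_{ij}]
=\Ser_l\Bigl[\sum_{\max(i,j)=l}\tau_{ij}\Bigr],
\]
and the sequence inside the last brackets is a presentation of $\bigoplus_i\lambda^i$.
\end{proof}

Let $R$ be the least subalgebra of $\Delta_K\times A$ containing all the pairs $(\delta_k,x_k)$. It does not depend on $z$. Every $(\lambda,p)\in R$ has the following two properties.
\begin{enumerate}
\item[(a)] For every choice of $z$, we have $Hp=\langle\lambda\rangle$ in the corresponding monoid $V$.
\item[(b)] If $\lambda_k>0$, then $x_k\preceq p$.
\end{enumerate}
Indeed, both hold for the generators, and both define subalgebras. For~(a), this follows from Lemma~\ref{LemPres} and the equation $H(M_i\,p_i)=\Ser_i2^{-(i+1)}Hp_i$. For~(b), if $\bigoplus_i\lambda^i_k>0$, then $\lambda^j_k>0$ for some $j$, and so $x_k\preceq p_j\preceq M_i\,p_i$.

Suppose that $(\lambda,p)$ and $(\lambda,q)$ belong to $R$. There is $k$ with $\lambda_k>0$. Take $z=x_k$. Then $Hp=Hq$ by~(a), and $z\preceq p,q$ by~(b), so $p=q$ by Lemma~\ref{LemAbs}. Thus $R$ is single-valued.

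By unique choice, every sequence in the domain of $R$ lifts to a sequence in $R$. So the domain is a subalgebra, and it equals $\Delta_K$ by Lemma~\ref{LemGen}. Therefore $R$ is the graph of a homomorphism $f_x$ as required. Uniqueness also follows from Lemma~\ref{LemGen}. \qed

\subsection{Applications of Theorem~\ref{ThmFree}}\label{SubSecApp}

Write $\Delta=\Delta_\N$. For a sequence $(\mu^i)$ in $\Delta$, the set of $\lambda\in\Delta$ for which the pointwise sum $\sum_i\lambda_i\mu^i$ lies in $\Delta$ is a subalgebra containing the vertices. It is therefore all of $\Delta$, and the next definition makes sense.

\begin{defn}
A \emph{superconvex object} is an object $A$ with a map $\Delta\times A^\N\to A$, written $(\lambda,x)\mapsto\sum_i\lambda_i\cdot x_i$, such that
\begin{equation}\label{EqnSuper}
\sum_i(\delta_k)_i\cdot x_i=x_k,\qquad
\sum_i\lambda_i\cdot\Bigl(\sum_j\mu^i_j\cdot x_j\Bigr)=\sum_j\Bigl(\sum_i\lambda_i\mu^i_j\Bigr)\cdot x_j .
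\end{equation}
A map is \emph{superaffine} if it preserves these combinations.
\end{defn}

For sets, this is the notion of Rod\'e and K\"onig~\cite{Koenig}. Allowing other index sets, as in~\cite{ES}, adds nothing, since weights have countable support.

\begin{theorem}\label{ThmSuper}
The assignment $M_i\,x_i=\sum_i2^{-(i+1)}\cdot x_i$ is an isomorphism from the category of superconvex objects and superaffine maps in $\CE$ to the category of $\sigma$-midpoint objects and homomorphisms.
\end{theorem}
\begin{proof}
Let $A$ be superconvex, with $M$ so defined. By~\eqref{EqnSuper}, for each $x\in A^\N$ the map $\lambda\mapsto\sum_i\lambda_i\cdot x_i$ preserves $M$ and sends $\delta_k$ to $x_k$. The variables in each of the five equations can be numbered by natural numbers. So each instance of an equation in $A$ is the image of an instance in $\Delta$ under such a map. Hence $A$ is a $\sigma$-midpoint object. By Theorem~\ref{ThmFree},
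\begin{equation}\label{EqnRecover}
\sum_i\lambda_i\cdot x_i=f_x(\lambda),
\end{equation}
so $M$ determines the superconvex structure.

Conversely, given a $\sigma$-midpoint object, take~\eqref{EqnRecover} as a definition. The first equation of~\eqref{EqnSuper} is immediate. The two sides of the second are homomorphisms in $\lambda$ that agree on vertices, so they are equal. The structure induces the given $M$, because $f_x(\bigoplus_i\delta_i)=M_i\,x_i$.

Superaffine maps clearly preserve $M$. If $g$ preserves $M$, then $g\circ f_x=f_{g\circ x}$ by uniqueness, so $g$ is superaffine.
\end{proof}

\begin{corollary}\label{CorIter}
In $\CE$, the simplex $\Delta_K$ is the free iterative midpoint object on $K$. In particular, $\IE$ is the free iterative midpoint object on two generators. Each iterative midpoint object has exactly one superconvex structure extending $m$, and midpoint homomorphisms between iterative objects are superaffine.
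\end{corollary}
\begin{proof}
Combine Theorems~\ref{ThmFree} and~\ref{ThmSuper} with Proposition~\ref{PropIter} and the facts recalled just before it.
\end{proof}

\begin{corollary}\label{CorFinite}
In the category of sets, the $n$-simplex is the free supermidpoint set on $n+1$ generators. Hence the four supermidpoint axioms imply every equation in $M$ that has finitely many distinct variables and holds in all superconvex sets. In the category of topological spaces, the Euclidean space $[0,1]$ is the free supermidpoint object on two generators.
\end{corollary}
\begin{proof}
The statements about sets follow from Theorem~\ref{ThmFree}, since LPO holds. Let $A$ be a supermidpoint space and $f\colon[0,1]\to A$ a homomorphism of the underlying algebras. The composite of $f$ with $\bigoplus\colon\{0,1\}^\N\to[0,1]$ is the continuous map $\alpha\mapsto M_i\,f(\alpha_i)$. A continuous surjection between compact Hausdorff spaces is a quotient map, so $f$ is continuous.
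\end{proof}

\section{Limitations of the supermidpoint axioms}\label{SecCounter}

\subsection{Independence of the diagonal law}

We build supermidpoint objects whose elements record whether the sequences used to form them were uniformly small. For a function $E$ on sequences, we write $E_i\,y_i$ as we do for $M$.

\begin{lemma}\label{LemFlag}
Let $X$ be a supermidpoint object, $L$ a complete lattice, and $E\colon X^\N\to L$ a function. Put $e(y)=E(y,y,\dots)$, and suppose that
\begin{equation}\label{EqnFlag}
E_i\,y_i=e(y_0)\wedge E_i\,y_{i+1},\qquad E_i\,M_j\,y_{ij}=\bigwedge_jE_i\,y_{ij}.
\end{equation}
Then $X_E=\{(y,\varphi)\in X\times L\mid\varphi\le e(y)\}$ is a supermidpoint object under
\[
M_i\,(y_i,\varphi_i)=\Bigl(M_i\,y_i,\ (E_i\,y_i)\wedge\bigwedge_i\varphi_i\Bigr),
\]
and its midpoint operation is $m((y,\varphi),(y',\varphi'))=(m(y,y'),\varphi\wedge\varphi')$.
\end{lemma}
\begin{proof}
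The second equation of~\eqref{EqnFlag} gives $e(M_j\,y_j)=\bigwedge_je(y_j)$, so $X_E$ is closed under $M$. The first equation, together with $\varphi\le e(y)$, gives the formula for $m$ and the unfolding law. The formula for $m$ gives idempotency and commutativity. Finally, the second component of $M_iM_j\,(y_{ij},\varphi_{ij})$ is
\[
\bigwedge_jE_i\,y_{ij}\ \wedge\ \bigwedge_iE_j\,y_{ij}\ \wedge\ \bigwedge_{i,j}\varphi_{ij},
\]
which is unchanged when the array is transposed.
\end{proof}

In both applications, the second equation of~\eqref{EqnFlag} comes from the following inequalities, valid for all $t_j\in[0,1]$ and all $k$:
\begin{equation}\label{EqnSandwich}
2^{-(k+1)}t_k\ \le\ \bigoplus_jt_j\ \le\ \max_{j\le k}t_j+2^{-(k+1)} .
\end{equation}

\begin{theorem}\label{ThmCounter}
In the category of sets, there is a supermidpoint object that satisfies flattening but not the diagonal law. Its operation $M$ is not induced by any superconvex structure.
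\end{theorem}
\begin{proof}
Take $X=[0,1]^\N$ with pointwise $\bigoplus$, and $L=\{\bot,\top\}$. Let $E_i\,y_i$ be $\top$ exactly when $\sup_iy_i(n)\to0$ as $n\to\infty$. The first equation of~\eqref{EqnFlag} is clear, and the second follows from~\eqref{EqnSandwich}. So $X_E$ is a supermidpoint set, and it satisfies flattening by Proposition~\ref{PropFlat}.

Let $z=(0,\top)$ and $x_i=(\delta_i,\top)$. Since $\sup_i\delta_i(n)=1$ for every $n$, the left-hand side of~\eqref{EqnDiag} has second component $\bot$. On the other hand, $H^{i+1}x_i=(2^{-(i+1)}\delta_i,\top)$, and $\sup_i2^{-(i+1)}\delta_i(n)=2^{-(n+1)}$ tends to $0$. So the right-hand side has second component $\top$. The last assertion follows from Theorem~\ref{ThmSuper}.
\end{proof}

This example needs infinitely many generators, by Corollary~\ref{CorFinite}. Intuitionistically, the same phenomenon occurs with two.

\begin{theorem}\label{ThmLPO}
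The following are equivalent.
\begin{enumerate}
\item $\CE$ validates LPO.
\item For every supermidpoint object $A$ of $\CE$ with global points $a,b$, there is a unique homomorphism $\IE\to A$ sending $0$ to $a$ and $1$ to $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{ThmFree} shows that 1 implies~2. For the converse, we first argue internally with a parameter $\alpha\in\{0,1\}^\N$. Let $\theta$ be the truth value of $\exists i.\,\alpha_i=1$, and let $L$ be the complete lattice of truth values above $\theta$. Meets in $L$ are given by universal quantification. For $y\in\IE^\N$, define
\[
E_i\,y_i\ =\ \forall k.\ \bigl(\theta\ \vee\ \forall i.\ y_i\le2^{-k}\bigr).
\]
The first equation of~\eqref{EqnFlag} holds by distributivity. In the second, the left-hand side implies the right-hand side by the first inequality of~\eqref{EqnSandwich}. Assume the right-hand side, and fix $k$. Using it for the finitely many $j\le k$, we find that either $\theta$ holds, or $y_{ij}\le2^{-(k+1)}$ for all $i$ and all $j\le k$. In the latter case, $\bigoplus_jy_{ij}\le2^{-k}$ for all $i$, by~\eqref{EqnSandwich}. This proves the left-hand side.

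Lemma~\ref{LemFlag}, with $X=\IE$, thus gives a supermidpoint object $A_\alpha$ containing $(0,\top)$ and $(1,\theta)$. The product $\prod_\alpha A_\alpha$ is a supermidpoint object of $\CE$, and these two families are global points of it. Apply statement~2 and project. We obtain, internally for every $\alpha$, a homomorphism $f\colon\IE\to A_\alpha$ with $f(0)=(0,\top)$ and $f(1)=(1,\theta)$.

Put $z=f(0)$ and $x_i=f(\alpha_i)$. Since $\alpha_i=1$ implies $\theta$, we have $x_i=(\alpha_i,\top)$. Equation~\eqref{EqnDiag} holds for these elements, because it holds in $\IE$ and $f$ is a homomorphism. Its second component reads
\[
E(0,\alpha_0,0,\alpha_1,\dots)=E_i\,\bigl(2^{-(i+1)}\alpha_i\bigr).
\]
The right-hand side is true: given $k$, either one of $\alpha_0,\dots,\alpha_k$ is $1$, or all terms are at most $2^{-k}$. So the left-hand side is true. Its instance $k=1$ says that $\theta$ holds or that $\alpha_i=0$ for all $i$. This is LPO.
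\end{proof}

For example, the diagonal law can be omitted from the characterisation of the interval in every boolean topos, but not in the effective topos.

\subsection{Non-uniqueness of superconvex structure}

By Theorem~\ref{ThmSuper}, a superconvex structure is determined by $M$. Without canonicity, it need not be determined by $m$, or even by all finite convex combinations. Here we work in the category of sets, with the axiom of choice.

\begin{theorem}\label{ThmMany}
There is a set with continuum many superconvex structures, all having the same finite convex combinations.
\end{theorem}
\begin{proof}
Let $X=(0,1]^\N\times[0,1]$, and write $\lim$ for the limit of a bounded sequence along a fixed non-principal ultrafilter. Operations on sequences are pointwise. For $c\in[0,1]$, define
\[
\sum_j\lambda_j\cdot(y_j,r_j)=\Bigl(y,\ c+\sum_jp_j(r_j-c)\Bigr),
\quad\text{where}\quad y=\sum_j\lambda_jy_j,\quad p_j=\lim\frac{\lambda_jy_j}{y}.
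\]
We have $p_j\ge0$ and $\sum_jp_j\le1$, so the result lies in $X$. If $\lambda$ has finite support, then $\sum_jp_j=1$, and the result does not depend on $c$.

The first equation of~\eqref{EqnSuper} is clear. For the second, put $y'_i=\sum_j\mu^i_jy_j$ and $\nu_j=\sum_i\lambda_i\mu^i_j$. Both sides have first component $y=\sum_i\lambda_iy'_i=\sum_j\nu_jy_j$. In the second component of the left-hand side, the coefficient of $r_j-c$ is
\[
\sum_i\lim\frac{\lambda_iy'_i}{y}\,\lim\frac{\mu^i_jy_j}{y'_i}
=\sum_i\lim\frac{\lambda_i\mu^i_jy_j}{y}=\lim\frac{\nu_jy_j}{y},
\]
as on the right-hand side. To justify the last step, note that all terms vanish if $\nu_j=0$. If $\nu_j>0$, then $y_j/y\le1/\nu_j$, and both expressions equal $\nu_j\lim(y_j/y)$. So each $c$ gives a superconvex structure.

To distinguish these structures, take $\lambda_j=2^{-(j+1)}$, and let $y_j(n)$ be $1$ if $n=j$ and $4^{-n}$ otherwise. Then $y(n)\ge2^{-(n+1)}$, so $y_j(n)/y(n)\to0$ for each $j$. Every $p_j$ is therefore zero, and the combination equals $(y,c)$.
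\end{proof}

\section{Discussion and open problems}\label{SecDisc}

The closest earlier work is~\cite{ES}, to which we owe the supermidpoint axioms, the Euclidean reals, and the questions answered here. Several of our methods also come from that paper. It uses Pataraia's theorem to extend a homomorphism from the dyadic rationals to the Euclidean interval, proving each extension well defined by an approximation property equivalent to cancellation. In our argument, that role is played by the interchange lemma and Lemma~\ref{LemProp}. The calculation in Lemma~\ref{LemAbs} is a variant of one in \cite[\S3]{ES}. The shift of indices in Lemma~\ref{LemPos} adapts the proof in \cite[\S2.4]{ES} that cancellation implies canonicity.

Absorption is a midpoint counterpart of the decomposition of a barycentric algebra into ordinary convex sets, for which see Romanowska and Smith~\cite{RS}. The passage from a pointed convex set to a cone is standard, as is the refinement~\eqref{EqnRefine}, which is the north-west corner rule of transportation theory.

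There are other universal descriptions of real numbers. Higgs~\cite{Higgs} obtained $[0,\infty]$, in the category of sets, as a free algebra for countable sum and halving; see also Janelidze and Street~\cite{JS}. Vickers~\cite{Vickers} proved that the localic interval is the free iterative midpoint locale on two generators. Booij~\cite{Booij} identified the Euclidean reals with the reals of the HoTT Book. Finite equational axiomatisations with an operation of countable arity are given by Marra and Reggio~\cite{MR} for the algebras dual to compact Hausdorff spaces, and by Abbadini, Marra and Spada~\cite{AMS} for metrically complete MV-algebras. Those theories have non-affine operations, whereas ours has the iterated midpoint alone.

We leave two questions open. Our proof uses powerobjects, both in Pataraia's theorem and in the induction property of rulers. Is there a predicative proof, showing in homotopy type theory that the higher inductive set generated by two points, $M$ and the five equations is the unit interval of the HoTT Book reals? Secondly, the four supermidpoint axioms characterise the interval in topological spaces, but not in every topos. Do they characterise the localic interval among locales over an arbitrary base topos with natural numbers object?

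\end{document}
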